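\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pv}{\mathrm{p.v.}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title[Averaged simplex Hilbert transforms via the heat equation]{Averages of simplex Hilbert transforms\\ via the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20; Secondary 42B25}
\keywords{simplex Hilbert transform, twisted paraproduct, box norm, heat equation}

\begin{abstract}
We give a short proof of the theorem of Durcik and Roos on averages of simplex Hilbert transforms in dimensions two and three. An integration by parts compares the operator pointwise with Gaussian twisted paraproducts, and these are estimated by one explicit subsolution of the heat equation. Only classical linear estimates are quoted.
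\end{abstract}

\maketitle

\section{Introduction}

For Schwartz functions $F_0,\dots,F_n$ on $\R^n$, let
\[
T(F_1,\dots,F_n)(x)=\pv\int_\R\Big(\prod_{j=1}^{n-1}\int_0^1F_j(x+\alpha te_j)\,d\alpha\Big)F_n(x+te_n)\,\frac{dt}{t}
\]
and $\Lambda^{(n)}(F_0,\dots,F_n)=\int_{\R^n}F_0\,T(F_1,\dots,F_n)$, where $e_j$ is the $j$th coordinate vector. Our purpose is to give a simpler proof of the following theorem of Durcik and Roos \cite{DR21}.

\begin{thmM}\label{thm:main}
Let $n\in\{2,3\}$ and let $p_0,\dots,p_n\in(1,\infty)$ satisfy $\sum_{j=0}^np_j^{-1}=1$ and $p_0>2^{n-1}$. For $n=3$ suppose also that $p_1,p_2,p_3<4$. Then
\begin{equation}\label{eqn:main}
|\Lambda^{(n)}(F_0,\dots,F_n)|\le c\prod_{j=0}^n\|F_j\|_{p_j}
\end{equation}
with $c$ depending only on the exponents. No such bound holds when one of $p_1,\dots,p_n$ is infinite.
\end{thmM}

The operator $T$ is an average of dilates of the \emph{simplex Hilbert transform}. For $n=2$, a recent preprint \cite{OAI26} announces a bound for the unaveraged operator at $p_0=p_1=p_2=3$. This would give \eqref{eqn:main} at that one point, and we do not use it.

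The proof in \cite{DR21} splits the symbol of $T$ into three kinds of cones. Two kinds require Fourier expansions and logarithmic bounds for shifted maximal and square functions, as in Muscalu's work on Calder\'on commutators \cite{Mus14}. What remains is a \emph{twisted paraproduct} with a smooth symbol. Its boundedness rests on Kova\v{c}'s dyadic estimates \cite{Kov12}, which alternate telescoping with the Cauchy--Schwarz inequality. These are combined with a dyadic-to-continuous transfer based on \cite{JSW08}, Bernicot's fiber-wise Calder\'on--Zygmund decomposition \cite{Ber12}, and multilinear interpolation.

Later work has kept these ingredients. Lin and Slav\'ikov\'a \cite{LS26} extend the case $n=2$ to rough kernels, using Kova\v{c}'s theorem and shifted square functions. Durcik, Fraccaroli and Roos \cite{DFR26} adapt the three-dimensional paraproduct estimate to anisotropic kernels. Durcik, Slav\'ikov\'a and Thiele \cite{DST22} bound more general cubical forms without a dyadic model, by an induction on the symmetries of the form.

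Our proof has two parts. Let $g(s)=(2\pi)^{-1/2}e^{-s^2/2}$ and $\psi=g'$, and write $\phi_r(s)=r^{-1}\phi(s/r)$ for any function $\phi$ on $\R$. Set
\[
P_rf=g_r*g_r*f,\qquad Q_rf=-r\partial_rP_rf=-2\psi_r*\psi_r*f,\qquad Hf(s)=\pv\int_\R f(s+t)\frac{dt}{t}.
\]
We write $P_r^j$, $Q_r^j$, $H_j$ for these operators acting in the $j$th variable. For $0<\eps<1$ define the truncated twisted paraproducts
\[
\Pi_j^\eps(F_1,\dots,F_n)=\int_\eps^{1/\eps}Q_r^jF_j\prod_{i\ne j}P_r^iF_i\,\frac{dr}{r}.
\]
In the next two theorems $p_1,\dots,p_n\in(1,\infty)$ and $p^{-1}=\sum_{j=1}^np_j^{-1}$.

\begin{thmM}\label{thm:compare}
Let $n\ge2$. For Schwartz functions $F_1,\dots,F_n$, the remainder
\[
R=\limsup_{\eps\to0}\Big|T(F_1,\dots,F_n)-\sum_{j=1}^n\Pi_j^\eps(F_1,\dots,H_jF_j,\dots,F_n)\Big|
\]
satisfies $\|R\|_p\lesssim\prod_{j=1}^n\|F_j\|_{p_j}$.
\end{thmM}

\begin{thmM}\label{thm:para}
Suppose that $n=2$ and $p<2$, or that $n=3$ and $p_1,p_2,p_3<4$. Then for $1\le j\le n$ and $F_i\in L^{p_i}(\R^n)$ we have, uniformly in $\eps$,
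\[
\|\Pi_j^\eps(F_1,\dots,F_n)\|_p\lesssim\prod_{i=1}^n\|F_i\|_{p_i}.
\]
\end{thmM}

Together with Fatou's lemma and the $L^{p_j}$ boundedness of $H_j$, these theorems give $\|T(F_1,\dots,F_n)\|_p\lesssim\prod_{j=1}^n\|F_j\|_{p_j}$. For $p=p_0'$ this is \eqref{eqn:main}.

Theorem \ref{thm:compare} comes from a pointwise inequality, which replaces the cone decomposition and the shifted operators. Theorem \ref{thm:para} is known from \cite{Kov12,Ber12,DR21}, but we prove it in full. The main simplification there is to glue $F_0,\dots,F_{n-1}$ into a single function on several copies of $\R^n$, much as one places several operators in a block matrix. The box norm of this one function controls the paraproduct at once, so no induction over symmetrizations is needed.

Several ideas are borrowed. The separation of a smooth paraproduct from terms controlled by two square functions is from \cite{DR21}. The use of box norms as monotone quantities is due to Kova\v{c} \cite{Kov12,Kov11}, and its Gaussian version to Durcik \cite{Dur15}; see also \cite{DT20,DST22}. We localize by applying the divergence theorem on sawtooth regions, as in the classical estimate for the area integral \cite{FS72}. The last step is Bernicot's decomposition \cite{Ber12}, arranged so that interpolation is unnecessary.

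Let $M$ be the uncentered Hardy--Littlewood maximal operator, on $\R$ or $\R^n$, and let $M_j$ be the one-dimensional operator in the $j$th variable. Recall that $|\phi_r*f|\lesssim_\phi Mf$ for Schwartz $\phi$. Besides the boundedness of $M$ and $H$ on $L^a$, we quote only the Littlewood--Paley and Fefferman--Stein inequalities on $\R$ (see \cite[Chapters I and II]{Ste93}): for $1<a,b<\infty$,
\begin{align}
\Big\|\Big(\int_0^\infty|\psi_r*f|^2\frac{dr}{r}\Big)^{1/2}\Big\|_a&\lesssim\|f\|_a,\label{eqn:LP}\\
\Big\|\Big(\int_0^\infty(Mw_r)^b\frac{dr}{r}\Big)^{1/b}\Big\|_a&\lesssim\Big\|\Big(\int_0^\infty|w_r|^b\frac{dr}{r}\Big)^{1/b}\Big\|_a.\label{eqn:FS}
\end{align}
In \eqref{eqn:FS}, $(w_r)_{r>0}$ is a family of functions; the usual form for sequences gives this one by approximation with step functions of $r$.

\medskip
{\noindent\em Organization of the paper.} Theorem \ref{thm:compare} is proved in \S\ref{sec:main} and Theorem \ref{thm:para} in \S\ref{sec:para}. The failure at infinite exponents is shown in \S\ref{sec:counterex}, which completes the proof of Theorem \ref{thm:main}. Two by-products for general $n$ are recorded in \S\ref{sec:comments}.

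\section{Main argument}\label{sec:main}

Theorem \ref{thm:compare} concerns functions of one variable. Let $Au(t)=\int_0^1u(\alpha t)\,d\alpha$ and
\[
\tau(u_1,\dots,u_n)=\pv\int_\R\Big(\prod_{i=1}^{n-1}Au_i(t)\Big)u_n(t)\,\frac{dt}{t}.
\]
Then $T(F_1,\dots,F_n)(x)=\tau(f_1,\dots,f_n)$, where $f_j(s)=F_j(x+se_j)$. We measure errors with Stein's square function \cite{Ste61},
\[
\D u(s)=\Big(\int_\R|u(s+t)-u(s)|^2\,\frac{dt}{t^2}\Big)^{1/2}.
\]

\subsection{Freezing all factors but one}

\begin{lemma}\label{lem:freeze}
Let $u_1,\dots,u_n,v$ be Schwartz functions on $\R$ with $u_j=v'$ for some $j$. Then
\[
\Big|\tau(u_1,\dots,u_n)-Hu_j(0)\prod_{i\ne j}u_i(0)\Big|\le3K\,\D v(0),\qquad K=\sum_{i\ne j}\D u_i(0)\prod_{l\ne i,j}Mu_l(0).
\]
\end{lemma}

\begin{proof}
Write $\|w\|_*=\|w(t)/t\|_{L^2(dt)}$, so that $\D u(0)=\|u-u(0)\|_*$. We have $|Au(t)|\le Mu(0)$ and, by Minkowski's inequality, $\|Au-u(0)\|_*\le\D u(0)$.

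Let $U(t)$ be the product of those factors $Au_1(t),\dots,Au_{n-1}(t),u_n(t)$ whose index is not $j$. Replacing them by their values at $0$ one at a time, starting with $u_n$ if it occurs, we get
\[
\|U-U(0)\|_*\le K.
\]

If $j<n$, then $\pv\int Au_j(t)\,dt/t=Hu_j(0)$ by dilation invariance, and $Au_j(t)=(v(t)-v(0))/t$. So the difference to be estimated equals
\[
\int_\R\frac{U(t)-U(0)}{t}\cdot\frac{v(t)-v(0)}{t}\,dt.
\]
If $j=n$, an integration by parts shows that it equals
\[
\int_\R\frac{U(t)-U(0)}{t}\,v'(t)\,dt=\int_\R\frac{U(t)-U(0)-tU'(t)}{t}\cdot\frac{v(t)-v(0)}{t}\,dt,
\]
and $\|tU'\|_*\le2K$ because $t(Au)'=u-Au$. In both cases the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{A square function}
For a Schwartz function $f$ on $\R$ define
\[
Sf=\Big(\int_0^\infty\big[\D(P_rf)^2+\D(g_r*\psi_r*f)^2\big]\,dr\Big)^{1/2}.
\]
The following bound can be deduced from \cite{Ste61}. We give a direct proof.

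\begin{lemma}\label{lem:square}
For $1<a<\infty$ we have $\|Sf\|_a\lesssim\|f\|_a$.
\end{lemma}

\begin{proof}
Fix $1<q<\min(a,2)$. We claim that for Schwartz $\phi$,
\begin{equation}\label{eqn:Dmax}
\D(\phi_r*f)\lesssim_\phi r^{-1/2}(M|f|^q)^{1/q}.
\end{equation}
It suffices to check this at the origin for $r=1$. With $\langle s\rangle=1+|s|$,
\[
\frac{|\phi(t-s)-\phi(-s)|}{|t|}\lesssim\langle t-s\rangle^{-2}\langle s\rangle^{-1}+\langle t\rangle^{-1}\langle s\rangle^{-2},
\]
by the mean value theorem if $|t|\le1$, and by $\langle s\rangle\le\langle t\rangle\langle t-s\rangle$ if $|t|>1$. Integrate against $|f(s)|\,ds$ and take the $L^2(dt)$ norm. Young's inequality for the first term and H\"older's for the second give
\[
\D(\phi*f)(0)\lesssim\|\langle\cdot\rangle^{-1}f\|_q\lesssim(M|f|^q(0))^{1/q},
\]
which is the claim.

Put $h_r=(M|\psi_r*f|^q)^{1/q}$. By \eqref{eqn:Dmax}, both $\D(g_r*\psi_r*f)$ and $\D(Q_rf)$ are $O(r^{-1/2}h_r)$. Since $P_rf=\int_1^\infty Q_{r\rho}f\,d\rho/\rho$, it follows that $\D(P_rf)\lesssim r^{-1/2}\int_1^\infty h_{r\rho}\,\rho^{-3/2}\,d\rho$. Minkowski's inequality then gives $Sf\lesssim(\int_0^\infty h_r^2\,dr/r)^{1/2}$. Now apply \eqref{eqn:FS} with exponents $a/q$ and $2/q$, followed by \eqref{eqn:LP}.
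\end{proof}

\subsection{Proof of Theorem \ref{thm:compare}}
The truncations of $\pv\int e^{it\lambda}\,dt/t$ are uniformly bounded, so Fourier inversion gives $|\tau(u_1,\dots,u_n)|\lesssim\prod_j\|\widehat{u_j}\|_1$. Hence $\tau(P_rf_1,\dots,P_rf_n)$ tends to $\tau(f_1,\dots,f_n)$ as $r\to0$ and to $0$ as $r\to\infty$. Differentiating it in $r$, we obtain
\[
\tau(f_1,\dots,f_n)=\lim_{\eps\to0}\sum_{j=1}^n\int_\eps^{1/\eps}\tau(P_rf_1,\dots,Q_rf_j,\dots,P_rf_n)\,\frac{dr}{r}.
\]
Apply Lemma \ref{lem:freeze} to the integrand, with $v=-2r\,g_r*\psi_r*f_j$. The main terms integrate to $\Pi_j^\eps(F_1,\dots,H_jF_j,\dots,F_n)(x)$. In the errors we use $|P_rf_l|\lesssim Mf_l$ and the Cauchy--Schwarz inequality in $r$. The result is the pointwise bound
\[
R\lesssim\sum_{i\ne j}S_iF_i\cdot S_jF_j\prod_{l\ne i,j}M_lM_lF_l,
\]
where $S_i$ is $S$ acting in the $i$th variable. H\"older's inequality, Lemma \ref{lem:square} and the maximal theorem complete the proof. \qed

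\section{An estimate for the paraproduct}\label{sec:para}

We now prove Theorem \ref{thm:para}. After permuting coordinates we may take $j=n$, and we write $\Pi=\Pi_n^\eps$. Implicit constants do not depend on $\eps$. Since $|\Pi(F_1,\dots,F_n)|\lesssim\log(1/\eps)\prod_jM_jF_j$, a density argument allows us to assume that all $F_j$ are real, bounded and compactly supported. Let $F_0$ be another such function.

\subsection{A subsolution of the heat equation}
To each $(y,r)\in\R^n\times(0,\infty)$ we attach the measures
\[
d\gamma_j(s)=g_r(y_j-s)\,ds,\qquad d\dot\gamma_j(s)=\psi_r(y_j-s)\,ds\qquad(1\le j\le n)
\]
on $\R$. Put $\gamma'=\gamma_1\otimes\dots\otimes\gamma_{n-1}$ and $\gamma=\gamma'\otimes\gamma_n$. For two points $x^0,x^1\in\R^{n-1}$ and $\sigma\in\{0,1\}^{n-1}$ write $x^\sigma=(x_1^{\sigma_1},\dots,x_{n-1}^{\sigma_{n-1}})$. Let
\[
\Phi_0=F_0,\qquad\Phi_{e_i}=F_i\quad(1\le i<n),\qquad\Phi_\sigma=1\quad\text{for all other }\sigma,
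\]
and define
\[
X=\int_\R\prod_\sigma\Phi_\sigma(x^\sigma,z)\,d\dot\gamma_n(z),\quad Y=\int_\R F_n(x^0,z)\,d\dot\gamma_n(z),\quad\Theta(y,r)=\iint XY\,d\gamma'(x^0)\,d\gamma'(x^1).
\]
Since $g$ is even and $\psi$ is odd, $P_r$ has kernel $\int g_r(\eta-s)g_r(\eta-s')\,d\eta$ and $Q_r$ has kernel $2\int\psi_r(\eta-s)\psi_r(\eta-s')\,d\eta$. Therefore
\begin{equation}\label{eqn:Theta}
\int_{\R^n}F_0\,\Pi(F_1,\dots,F_n)=2\int_\eps^{1/\eps}\int_{\R^n}\Theta(y,r)\,dy\,\frac{dr}{r}.
\end{equation}
Let $L=r^2\Delta_y-r\partial_r$, and let $d_0=\dots=d_{n-1}=2^{n-1}$ and $d_n=2$.

\begin{lemma}\label{lem:sub}
There is a smooth function $B$ on $\R^n\times(0,\infty)$ with $|\Theta|\le LB$ and the following property. If there is $y'$ with $|y-y'|\le r$ and $M|F_j|^{d_j}(y')\le2$ for $0\le j\le n$, then $|B|+r|\nabla_yB|\lesssim1$ at $(y,r)$.
\end{lemma}

\begin{proof}
The heat equation $\partial_rg_r=r(g_r)''$ says that
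\begin{equation}\label{eqn:heat}
L\gamma_j=0,\qquad L(\gamma_j\otimes\gamma_j)=2\,\dot\gamma_j\otimes\dot\gamma_j.
\end{equation}
As $\gamma_j$ depends only on $y_j$ and $r$, the operator $L$ obeys the Leibniz rule on products of factors with different indices $j$. Thus
\[
B_1=\int\Big(\int F_n(x^0,z)\,d\gamma_n(z)\Big)^2d\gamma'(x^0)\qquad\text{satisfies}\qquad LB_1=2\int Y^2\,d\gamma'(x^0).
\]

To control $X$, let $Z_i=\R\times\{0,1\}$ for $i<n$, and $Z_n=\R$. We regard $\gamma_i$ and $\dot\gamma_i$ as measures on $Z_i$ by placing them on each copy of the line. Glue the $\Phi_\sigma$ into one function on $Z=Z_1\times\dots\times Z_n$,
\[
\Phi\big((x_1,\sigma_1),\dots,(x_{n-1},\sigma_{n-1}),z\big)=\Phi_\sigma(x,z),
\]
and take the $2^n$th power of its box norm,
\[
B_2=\iint_{Z\times Z}\prod_{\omega\in\{0,1\}^n}\Phi(u^\omega)\,d\gamma(u^0)\,d\gamma(u^1),\qquad u^\omega=(u_1^{\omega_1},\dots,u_n^{\omega_n}).
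\]
By \eqref{eqn:heat}, $LB_2=2\sum_{j=1}^nD_j$, where $D_j$ is the same integral with $\gamma_j\otimes\gamma_j$ replaced by $\dot\gamma_j\otimes\dot\gamma_j$. The integrations in $u_j^0$ and $u_j^1$ produce equal factors, so
\[
D_j=\int\Big(\int_{Z_j}\prod_{\omega:\,\omega_j=0}\Phi(u^\omega)\,d\dot\gamma_j(u_j^0)\Big)^2\prod_{i\ne j}d\gamma_i(u_i^0)\,d\gamma_i(u_i^1)\ge0.
\]
In $D_n$, restrict $u_i^0$ to $\R\times\{0\}$ and $u_i^1$ to $\R\times\{1\}$ for every $i<n$. The inner integral becomes $X$, and so $D_n\ge\iint X^2\,d\gamma'\,d\gamma'$. Hence $B=B_1+B_2$ satisfies
\[
LB\ge2\iint(X^2+Y^2)\,d\gamma'\,d\gamma'\ge|\Theta|.
\]

For the size estimate, let $\tilde\gamma_j$ and $\tilde\gamma$ be defined like $\gamma_j$ and $\gamma$ with $2r$ in place of $r$. Then $r\partial_{y_j}\gamma_j=\dot\gamma_j$ and $\gamma_j+|\dot\gamma_j|\lesssim\tilde\gamma_j$. Group the vertices $\omega$ into $2^{n-1}$ antipodal pairs. The two points $u^\omega$ in a pair have no variable in common, so H\"older's inequality over the pairs gives
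\[
|B_2|+r|\nabla_yB_2|\lesssim\iint\prod_\omega|\Phi(u^\omega)|\,d\tilde\gamma\,d\tilde\gamma\le\Big(\sum_\sigma\int_{\R^n}|\Phi_\sigma|^{2^{n-1}}d\tilde\gamma\Big)^2.
\]
By the Cauchy--Schwarz inequality, $|B_1|+r|\nabla_yB_1|\lesssim\int F_n^2\,d\tilde\gamma$. Finally, $\int|F|\,d\tilde\gamma\lesssim MF(y')$ whenever $|y-y'|\le r$.
\end{proof}

\subsection{Large exponents}

\begin{lemma}\label{lem:large}
If $d_j<q_j<\infty$ for $0\le j\le n$ and $\sum_{j=0}^nq_j^{-1}=1$, then
\[
\|\Pi(F_1,\dots,F_n)\|_{q_0'}\lesssim\prod_{j=1}^n\|F_j\|_{q_j}.
\]
\end{lemma}

\begin{proof}
Normalize $\|F_j\|_{q_j}=1$ for $0\le j\le n$. By duality and \eqref{eqn:Theta}, it suffices to show $\iint_{r>\eps}|\Theta|\,dy\,dr/r\lesssim1$. The function
\[
W=\sum_{j=0}^n(M|F_j|^{d_j})^{q_j/d_j}
\]
is positive, bounded and lower semicontinuous, tends to $0$ at infinity, and has $\|W\|_1\lesssim1$. For $\lambda\in2^\Z$ put
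\[
a_\lambda(y)=\max\big(\eps,\dist(y,\{W\le\lambda\})\big),\qquad\Omega_\lambda=\{(y,r):a_{2\lambda}(y)<r<a_\lambda(y)\}.
\]
Each $a_\lambda$ is $1$-Lipschitz and equals $\eps$ outside the bounded set $\{W>\lambda\}$. Also, $a_\lambda=\eps$ for large $\lambda$, and $a_\lambda$ increases to $\infty$ as $\lambda\to0$. So the regions $\Omega_\lambda$ cover $\{r>\eps\}$ up to a null set.

Fix $\lambda$ and let $B$ be given by Lemma \ref{lem:sub} for the functions $\lambda^{-1/q_j}F_j$. This rescaling divides both $\Theta$ and $W$ by $\lambda$. For $(y,r)\in\overline{\Omega_\lambda}$ there is $y'$ with $|y-y'|\le r$ and $W(y')\le2\lambda$, so $|B|+r|\nabla_yB|\lesssim1$ on $\overline{\Omega_\lambda}$. The region $\Omega_\lambda$ lies between two $1$-Lipschitz graphs over a subset of $\{W>\lambda\}$. By the divergence theorem,
\[
\iint_{\Omega_\lambda}|\Theta|\,dy\,\frac{dr}{r}\le\lambda\iint_{\Omega_\lambda}\operatorname{div}_{y,r}(r\nabla_yB,-B)\,dy\,dr\lesssim\lambda\,|\{W>\lambda\}|.
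\]
The sum over $\lambda\in2^\Z$ is $\lesssim\|W\|_1\lesssim1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:para}}\label{sec:CZ}
Choose exponents as in Lemma \ref{lem:large} with $q_j>p_j$ for $1\le j\le n$. If $n=2$, take $q_j$ slightly larger than $\max(p_j,2)$ for $j=1,2$. Then $q_1^{-1}+q_2^{-1}>\frac12$ because $p<2$, and so $2<q_0<\infty$. If $n=3$, take $\max(p_3,2)<q_3<4$ and $q_0=q_1=q_2=3q_3'>4$.

Write $F=(F_1,\dots,F_n)$. We claim that
\begin{equation}\label{eqn:level}
|\{|\Pi(F)|>1\}|\lesssim I(F):=\sum_{j=1}^n\int_{\R^n}\min(M_jF_j,1)^{q_j}.
\end{equation}
On each line parallel to $e_j$, select the maximal dyadic intervals $J$ on which the mean of $|F_j|$ exceeds $1$. Let $G_j$ be obtained from $F_j$ by replacing it with its mean on each selected interval, and let $b_j=F_j-G_j$. Then $G_j$ is bounded and compactly supported, and $|G_j|\le2\min(M_jF_j,1)$ almost everywhere. Lemma \ref{lem:large} and Young's inequality for products give
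\begin{equation}\label{eqn:good}
|\{|\Pi(G)|>\tfrac12\}|\lesssim\prod_{j=1}^n\|G_j\|_{q_j}^{q_0'}\le\sum_{j=1}^n\|G_j\|_{q_j}^{q_j}\lesssim I(F).
\end{equation}

The set $E=\bigcup_j\{M_jF_j>\frac13\}$ has measure $\lesssim I(F)$ and contains the triple $3J$ of every selected interval. Outside $E$, the operators $P_r^l$ and $Q_r^l$ applied to $F_l$ or $G_l$ give values $O(1)$. Changing one argument at a time, we find that outside $E$,
\[
|\Pi(F)-\Pi(G)|\lesssim\sum_{j=1}^n\int_0^\infty\big(|P_r^jb_j|+|Q_r^jb_j|\big)\frac{dr}{r}.
\]
On each line parallel to $e_j$, the function $b_j$ is a sum of pieces $b_J$ supported in $J$, with integral zero and $\|b_J\|_1\le4|J|$. Let $c_J$ be the center of $J$. For Schwartz $\phi$ and $s\notin3J$, the mean value theorem gives
\[
\int_0^\infty|\phi_r*b_J(s)|\,\frac{dr}{r}\lesssim\int_0^\infty\frac{|J|^2\,dr}{(r+|s-c_J|)^3}\lesssim\frac{|J|^2}{|s-c_J|^2}.
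\]
The integral of this over $s\notin3J$ is $O(|J|)$. Summing over $J$ and integrating over the lines, we obtain $\int_{\R^n\setminus E}|\Pi(F)-\Pi(G)|\lesssim|E|$. With Chebyshev's inequality and \eqref{eqn:good}, this proves \eqref{eqn:level}.

Now normalize $\|F_j\|_{p_j}=1$ and apply \eqref{eqn:level} to the functions $\lambda^{-1/p_j}F_j$. Since $q_j>p_j$,
\begin{align*}
\|\Pi(F)\|_p^p=\int_0^\infty|\{|\Pi(F)|>\lambda^{1/p}\}|\,d\lambda
&\lesssim\sum_{j=1}^n\int_{\R^n}\int_0^\infty\min(\lambda^{-1/p_j}M_jF_j,1)^{q_j}\,d\lambda\,dx\\
&\lesssim\sum_{j=1}^n\|M_jF_j\|_{p_j}^{p_j}\lesssim1.
\end{align*}
This proves Theorem \ref{thm:para}. \qed

\section{Endpoint counterexample}\label{sec:counterex}

We use a smooth variant of the example in \cite{DR21}. Let $p_0,\dots,p_n\in[1,\infty]$ with $\sum_lp_l^{-1}=1$, and suppose that $p_j=\infty$ for some $j\ge1$. For large $N$ let
\[
V=\{x:|x_j|\le1,\ |x_i|\le N\text{ for }i\ne j\}.
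\]
For $l\ne j$ choose a smooth $F_l$ with $\mathbf{1}_V\le F_l\le\mathbf{1}_{2V}$. Choose a smooth $F_j$ with values in $[0,1]$ and compact support in $\{x_j>2\}$, equal to $1$ when $3\le x_j\le N$ and $|x_i|\le N$ for $i\ne j$. Then $\prod_l\|F_l\|_{p_l}\le|2V|\lesssim N^{n-1}$.

The integrand of $\Lambda^{(n)}$ vanishes for $t<0$ and is nonnegative for $t>0$. If $x\in\frac12V$ and $8\le t\le N/2$, then $F_0(x)=1$ and $F_l(x+\alpha te_l)=1$ for all $l\ge1$ and $\frac12\le\alpha\le1$. Hence $\Lambda^{(n)}(F_0,\dots,F_n)\gtrsim N^{n-1}\log N$, which contradicts \eqref{eqn:main} for large $N$. The proof of Theorem \ref{thm:main} is complete.

\section{Some comments on higher dimensions}\label{sec:comments}

Nothing in this section is needed for Theorem \ref{thm:main}. The symbol of $\Pi_j^\eps$, as a function of the frequencies $\xi_i$ of $F_i$ in the $i$th variable, is
\[
\frac{\xi_j^2}{|\xi|^2}\big(e^{-\eps^2|\xi|^2}-e^{-|\xi|^2/\eps^2}\big).
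\]
The Gaussian factors act on each $F_i$ as contractions of $L^{p_i}$. So in any dimension, Theorem \ref{thm:compare} reduces \eqref{eqn:main} to the same bound for the $n$ smooth symbols $\xi_j^2/|\xi|^2$. This recovers the conditional result \cite[Theorem 2]{DR21}.

For $n\ge4$ no exponents satisfy the hypotheses of Lemma \ref{lem:large}, and \cite{DFR26} reports that no bounds are known for twisted paraproducts in these dimensions. Lemma \ref{lem:sub} still gives the following. Here $p<1$, so the result says nothing about the form $\Lambda^{(n)}$.

\begin{prop}
For every $n\ge2$, the conclusion of Theorem \ref{thm:para} holds when $1<p_1,\dots,p_n<2$. Consequently $\|T(F_1,\dots,F_n)\|_p\lesssim\prod_{j=1}^n\|F_j\|_{p_j}$ for these exponents.
\end{prop}

\begin{proof}
Suppose first that $|F_j|\le2$ for $0\le j\le n$. Split $B_2$ according to the copies of $\R$ in which its variables lie. Each resulting term is either constant or has in its integrand a factor $F_j(x,z^0)F_j(x,z^1)$. Hence there is a constant $c$ with $|B-c|\lesssim\sum_j\int F_j^2\,d\gamma$, and $\nabla_yB$ decays rapidly in $y$. Integrating $|\Theta|\le LB$ over $\R^n\times(\eps,1/\eps)$ and using \eqref{eqn:Theta}, we get
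\[
\Big|\int F_0\,\Pi(F_1,\dots,F_n)\Big|\le2\int_{\R^n}\big(B(y,\eps)-B(y,1/\eps)\big)\,dy\le C\sum_{j=0}^n\|F_j\|_2^2.
\]
Apply this to the functions $G_j$ of \S\ref{sec:CZ} and to $F_0=\mathbf{1}_O\sgn\Pi(G)$, where $O$ is a bounded measurable subset of $\{|\Pi(G)|>2C\}$. It gives $|O|\le\sum_{j=1}^n\|G_j\|_2^2$. Using this in place of \eqref{eqn:good}, we obtain \eqref{eqn:level} with $q_1=\dots=q_n=2$ and with the level $1$ on the left replaced by $2C+1$. The integration in $\lambda$ is unchanged, since $p_j<2$. The bound for $T$ follows from Theorem \ref{thm:compare}.
\end{proof}

\end{document}
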